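\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\renewcommand{\wr}{\,{\rm wr}\,}

\title{On bi-interpretability and the first-order genus of finitely generated metabelian groups}
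\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which finitely generated metabelian groups are bi-interpretable with $\Z$, answering a question of Aschenbrenner, Kh\'elif, Naziazeno and Scanlon. We also prove that every finitely generated virtually metabelian group has finite first-order genus, and that it is quasi-finitely axiomatizable if and only if no subgroup of finite index has an infinite cyclic direct factor.
\end{abstract}

\section{Introduction}

The \emph{first-order genus} $\mathcal{FO}(G)$ of a finitely generated group $G$ is the set of isomorphism classes of finitely generated groups elementarily equivalent to $G$. The group is \emph{quasi-finitely axiomatizable} (QFA) if one sentence distinguishes it from all other finitely generated groups. It is \emph{prime} if it embeds elementarily in every model of its theory.

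These notions are well understood for virtually polycyclic groups. The QFA groups were described by Oger and Sabbagh \cite{OS} in the nilpotent case, and by Oger \cite{Oger} and Lasserre \cite{Las} in greater generality. Lasserre and Oger \cite{LO} characterized elementary equivalence. The genus is finite because only finitely many such groups share the same finite quotients. This last argument is unavailable for metabelian groups, by examples of Pickel \cite{Pickel}.

Metabelian groups that are not polycyclic have been studied one family at a time, mostly through bi-interpretability with the ring $\Z$, which implies the QFA property. Nies \cite{Nies03} showed that $\Z_p\wr\Z$ is QFA. The solvable Baumslag--Solitar groups and the free metabelian groups were treated by Khelif \cite{Khelif}, Daniyarova and Myasnikov \cite{DM}, and Kharlampovich and Miasnikov \cite{KM}. Most recently, Kharlampovich, Miasnikov and Osin \cite{KMO} proved that $\Z^n\wr\Z^m$ is regularly bi-interpretable with $\Z$. On the other hand, the Heisenberg group is not bi-interpretable with $\Z$ \cite{Khelif}. After settling the corresponding problem for commutative rings, Aschenbrenner, Kh\'elif, Naziazeno and Scanlon \cite[Introduction]{AKNS} asked which finitely generated metabelian groups are bi-interpretable with arithmetic, and whether the non-abelian ones are QFA.

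We give a complete description for both properties. Following \cite{KL}, a group is \emph{presentable by a product} if it has two commuting infinite subgroups whose product has finite index. For instance, this holds if the center is infinite. There is one further obstruction, modeled on the tangent bundle of an algebraic group.

\begin{definition}
A \emph{tangent subgroup} of $G$ is a non-trivial torsion-free abelian normal subgroup $B$ with the following property. There is a representation $\rho\colon G\to {\rm GL}_d(\Q)$, trivial on $B$, such that $B\otimes\Q$ is isomorphic as a $G$-module to the Lie algebra of the Zariski closure of $\rho(G)$, with the adjoint action.
\end{definition}

\begin{theorem}\label{main}
For an infinite finitely generated metabelian group $G$, the following are equivalent.
\begin{enumerate}
\item[1)] $G$ is bi-interpretable with $\Z$.
\item[2)] $G$ is regularly injectively bi-interpretable with $\Z$.
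\item[3)] $G$ is not presentable by a product and has no tangent subgroup.
\end{enumerate}
\end{theorem}

Sufficiency of 3) is proved in Sections \ref{se:3} and \ref{se:4}, and necessity in Section \ref{se:5}. The first corollary contains \cite[Theorem 1.1]{KMO}, where both factors are free abelian.

\begin{cor}\label{cor:wr}
Let $A_0$ and $A$ be finitely generated abelian groups. Then $A_0\wr A$ is regularly bi-interpretable with $\Z$ if and only if $A_0$ is non-trivial and $A$ is infinite.
\end{cor}

\begin{cor}\label{cor:fit}
An infinite finitely generated metabelian group with abelian Fitting subgroup is bi-interpretable with $\Z$ if and only if it is not presentable by a product.
\end{cor}

The condition on tangent subgroups cannot be dropped in general.

\begin{example}\label{ex}
Let $\varepsilon^2=0$. The group $\Z[\frac12][\varepsilon]\rtimes\langle 2,1+\varepsilon\rangle$ is QFA and is not presentable by a product, but it is not bi-interpretable with $\Z$.
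\end{example}

Our second theorem covers all finitely generated metabelian groups and their finite extensions.

\begin{theorem}\label{genus}
Let $G$ be an infinite finitely generated virtually metabelian group.
\begin{enumerate}
\item[1)] $\mathcal{FO}(G)$ is finite.
\item[2)] $G$ is QFA if and only if it is prime, if and only if no subgroup of finite index in $G$ has an infinite cyclic direct factor.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{se:6}. The genus can have more than one element \cite{Zilber}. Also, ``virtually metabelian'' cannot be replaced by ``finite-by-metabelian'', since a central extension of $\Z^2\wr\Z$ by $\Z_2$ can have genus of cardinality $2^{\aleph_0}$ \cite{KMO}.

We work with automorphisms of nonstandard models instead of explicit formulas. Several ideas come from earlier work. Recovering a module action from congruences is the method of \cite{KM,KMO}. Derivations of nonstandard arithmetic were introduced as an obstruction in \cite{AKNS}; we need derivations with an additional integrality property, and construct them separately. Proposition \ref{prop:cyclic} follows the ideas of \cite{OS,Oger}, and Proposition \ref{prop:formula} is modeled on \cite[Theorem 3.1]{Las}.

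\section{Preliminaries}

\subsection{Bi-interpretability and nonstandard models}

Throughout, ``definable'' allows parameters, and \emph{arithmetical} means definable in $\Z$ after coding by integers. The finitely generated groups, rings and modules that we code are computable. Thus they are arithmetical, as are the homomorphisms between them.

Let $\Z^*$ be an elementary extension of the ring $\Z$. For an arithmetical set $X$, let $X^*$ be the set defined in $\Z^*$ by the same formula. First-order statements pass between $X$ and $X^*$; we call this \emph{transfer}. Each $\sigma\in\Aut(\Z^*)$ acts on $X^*$, fixes $X$, and commutes with arithmetical maps. If $X$ is infinite, it is in arithmetical bijection with $\Z$, so $\sigma$ is determined by its action on $X^*$. We put $\fd=\bigcap_{n\geq1}n\Z^*$, with $n$ standard. This is an ideal of $\Z^*$ and a $\Q$-vector space. Units are denoted by $\times$, and $X_\Q=X\otimes\Q$.

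An infinite finitely generated computable structure $A$ is bi-interpretable with $\Z$ if and only if all arithmetical relations on $A$ are definable in $A$; see \cite[Section 2]{AKNS}. Let $\Aut(A^*/A)$ be the group of automorphisms of $A^*$ fixing $A$ pointwise. By Svenonius' theorem \cite[Section 10.5]{Hodges}, an arithmetical relation on $A$ is definable in $A$ if and only if its extension is $\Aut(A^*/A)$-invariant for every $\Z^*$. Applying this to ring operations transported from $\Z$ gives the following.

\begin{lemma}\label{le:coded}
For a quotient $X$ of a definable subset of $A$ by a definable equivalence relation, the following are equivalent:
\begin{enumerate}
\item[1)] all arithmetical relations on $X$ are definable in $A$;
\item[2)] for every $\Z^*$, each $\alpha\in\Aut(A^*/A)$ acts on $X^*$ as some $\sigma\in\Aut(\Z^*)$.
\end{enumerate}
\end{lemma}

We call such an $X$ \emph{coded}. Finite sets are coded, as are definable subsets, quotients and Cartesian powers of coded sets. The structure $A$ is bi-interpretable with $\Z$ exactly when $A$ itself is coded.

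\begin{theorem}\label{th:known}
\begin{enumerate}
\item[1)] {\rm\cite{AKNS}} Every infinite finitely generated integral domain is bi-interpretable with $\Z$.
\item[2)] {\rm\cite{Khelif,Nies07}} A finitely generated structure $A$ in a finite language that is bi-interpretable with $\Z$ is QFA and prime.
\end{enumerate}
\end{theorem}

In the situation of 2), let $\bar a$ generate $A$. Conjoining the QFA sentence with a formula isolating the type of $\bar a$ gives a \emph{QFA formula} for $\bar a$. Whenever it holds of a tuple $\bar b$ in a finitely generated structure, $\bar a\mapsto\bar b$ extends to an isomorphism.

This also proves the equivalence of 1) and 2) in Theorem \ref{main}. Indeed, a computable bijection between $G$ and $\Z$ gives injective interpretations in both directions, with a generating tuple as parameters. The orbit of that tuple is definable without parameters. The same formulas work for every tuple in the orbit, which is what regularity requires.

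We will use one result from transcendence theory.

\begin{theorem}[$p$-adic analytic subgroup theorem; see {\cite[Theorem 2.2]{FP}}]\label{th:ast}
Let $\mathbf A$ be a commutative algebraic group over $\Q$, let $V$ be a subspace of its Lie algebra, and let $\gamma\in\mathbf A(\Q)$ lie in the domain of the $p$-adic logarithm. If $\log_p\gamma\in V\otimes\Q_p$, then $V$ contains the Lie algebra of the Zariski closure of $\langle\gamma\rangle$.
\end{theorem}

\subsection{Metabelian groups}\label{se:2.2}

Let $G$ be finitely generated and virtually metabelian. By theorems of Hall, $G$ is residually finite and satisfies the maximal condition on normal subgroups \cite{LR}. Its verbal subgroups have finite width \cite[Chapter 2]{Segal}. In particular, the terms $\gamma_i(G)$ of the lower central series and the finite index subgroups $G^n$ are definable.

Let $T$ be the \emph{FC-center} of $G$, consisting of the elements with finitely many conjugates. It is finitely generated as a normal subgroup, hence as a group. So its centralizer has finite index, and its torsion elements form a finite subgroup. If $T$ is infinite, then $G$ is presentable by a product.

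Fix $n$ such that $G_1=G^n$ is metabelian, centralizes $T$, and meets $T$ in a torsion-free group. Then $Z=T\cap G_1$ is both the center and the FC-center of $G_1$. Let $Z_1\leq Z$ consist of the elements having finite order modulo $G_1'$.

\begin{lemma}\label{le:center}
\begin{enumerate}
\item[1)] $Z\neq Z_1$ if and only if some subgroup of finite index in $G$ has an infinite cyclic direct factor.
\item[2)] For some $e\geq1$, the $e$-th multiple of the projection $Z\to Z/Z_1$ extends to a crossed homomorphism $G\to Z/Z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\in Z\smallsetminus Z_1$, choose $\chi\colon G_1\to\Z$ with $\chi(z)\neq0$. Then $\ker\chi\times\langle z\rangle$ has finite index. Conversely, let $K\times\langle z\rangle$ have finite index, with $z$ of infinite order. A power $z^j\ne1$ lies in $Z$. Restrict the projection onto $\langle z\rangle$ to the intersection with $G_1$, and take its corestriction to $G_1$. This homomorphism is non-trivial on $z^j$, so $z^j\notin Z_1$.

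For 2), note that $Z/Z_1$ embeds in $G_1/G_1'$ modulo torsion. So a multiple of the projection extends to a homomorphism $G_1\to Z/Z_1$. Take its corestriction to $G$.
\end{proof}

Now let $G=\langle g_1,\dots,g_k\rangle$ be metabelian, and put $[x,y]=xyx^{-1}y^{-1}$. We write $M=G'$ additively, as a finitely generated module over $R=\Z[G/M]$. A prime ideal $\fp$ of $R$ is \emph{active} if the image of $G$ in $R/\fp$ is infinite. Given finitely many active primes, some element of $G$ has infinite order modulo each of them. If $\Ann(m)$ is a prime that is not active, then $m\in T$.

For a definable normal subgroup $K\leq M$, put $C(K)=\{x\in G\mid [x,G]\leq K\}$. Thus $C(M)=G$, and $C(0)$ is the center. If $K'\leq K$ is another such subgroup, then
\begin{equation}\label{eq:comm}
C(K)/C(K')\longrightarrow (K/K')^k,\qquad x\longmapsto([x,g_1],\dots,[x,g_k])
\end{equation}
is a definable injection of sets.

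Finally, primary decomposition gives the following standard fact.
\begin{enumerate}
\item[(F)] A finitely generated module $V$ over a noetherian ring $R$ has a finite filtration in which each factor embeds in a finite direct sum of copies of $R/\fp$, for some associated prime $\fp$ of $V$.
\end{enumerate}

\section{Definability of the module structure}\label{se:3}

In this section $G$ is finitely generated and metabelian. Call a set $\Sigma$ of non-zero elements of a domain $D$ \emph{unbounded} if $\bigcap_{s\in\Sigma}sD=0$.

\begin{lemma}\label{le:unb}
Let $\Bbbk$ be $\Z$, $\Q$ or $\F_p$, let $D\supseteq\Bbbk$ be a domain finitely generated over $\Bbbk$, and let $\bar y$ be an algebraically independent tuple in $D$. If the elements of $\Sigma\subseteq\Bbbk[\bar y]\smallsetminus\{0\}$ have altogether infinitely many non-associate irreducible divisors in $\Bbbk[\bar y]$, then $\Sigma$ is unbounded in $D$.
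\end{lemma}

\begin{proof}
Extend $\bar y$ to a transcendence basis, and choose $0\neq c\in\Bbbk[\bar y]$ with $D[1/c]$ integral over $\Bbbk[\bar y][1/c]$. Any non-zero element of $D$ divides some non-zero $z\in\Bbbk[\bar y]$. If $s\in\Sigma$ divides $z$ in $D$, then $z/s\in\Bbbk[\bar y][1/c]$, as this ring is integrally closed. Hence every irreducible divisor of $s$ divides $zc$, which cannot hold for all $s$.
\end{proof}

The next proposition says that the nonstandard powers of one element determine the action of all of $R^*$.

\begin{prop}\label{prop:lin}
Let $V$ and $W$ be finitely generated $R$-modules, and let $g\in G$ have infinite order modulo every associated prime of $V$. Then every $R$-linear map $\phi\colon W^*\to V^*$ commuting with all $g^n$, $n\in\Z^*$, is $R^*$-linear.
\end{prop}

\begin{proof}
Fix $w\in W^*$. The map $\psi(r)=\phi(rw)-r\phi(w)$ from $R^*$ to $V^*$ is $R$-linear, commutes with the $g^n$, and kills $1$. We show that every such map is zero. By (F), we may assume that $V=D=R/\fp$. Since $\fp$ is finitely generated, $\psi$ kills $\fp^*$, and we regard it as a map $D^*\to D^*$. It suffices to show that the ring
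$$S=\{r\in D^*\mid \psi(rx)=r\psi(x)\text{ for all }x\in D^*\}$$
equals $D^*$. It contains $D$ and all $g^n$, and has two closure properties.
\begin{enumerate}
\item[(a)] If $r\in D^*$, $0\neq s\in S$ and $sr\in S$, then $r\in S$.
\item[(b)] Let $\Sigma\subseteq D$ be arithmetical and unbounded, with $\Sigma^*\subseteq S$. If $r\in S+sD^*$ for every $s\in\Sigma^*$, then $r\in S$.
\end{enumerate}
Property (a) holds because $D^*$ is a domain. In (b), $\psi(rx)-r\psi(x)$ lies in $sD^*$ for every $s\in\Sigma^*$, and so vanishes by transfer. We first find a subring $D_0\subseteq D$, isomorphic to $\Z$ or to $\F_p[X]$, with $D_0^*\subseteq S$.

\emph{Characteristic $0$.} The set $\{g^a-1\mid a\geq1\}$ is unbounded. Indeed, every non-zero element of $D$ lies outside some maximal ideal, and the residue fields are finite. Since
$$\frac{g^{an}-1}{g^a-1}\equiv n \pmod{g^a-1},$$
(a) and (b) give $\N^*\subseteq S$. We take $D_0=\Z$.

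\emph{Characteristic $p$.} Here $g$ is transcendental over $\F_p$. Replacing $g$ by a power, we may assume that $t=g-1$ lies in a maximal ideal. We apply (b) three times.

For positive multiples $a$ of $p$, the element $g^a-t$ is a separable polynomial in $g$ of degree $a$. These elements form an unbounded set by Lemma \ref{le:unb}. As $t^n\equiv g^{an}\pmod{g^a-t}$, we get $t^n\in S$ for all $n\in\N^*$.

Let $L=p^2-1$. Since $L$ is odd or divisible by $4$, the powers of $p^2=1+L$ represent, modulo $L^k$, all integers $i\equiv1\pmod L$. So for each such $i\geq1$ and each $k\geq1$ there is $j$ with
$$1+t^i\equiv 1+t^{p^j}=g^{p^j}\pmod{t^{L^k}-1}.$$
The polynomials $t^{L^k}-1$ are separable, and hence form an unbounded set. Therefore $\Pi^*\subseteq S$, where $\Pi$ is the multiplicative monoid generated by these elements $1+t^i$.

Finally, let $f=\sum_j e_jt^{Lj}$ with $0\leq e_j<p$. For positive $n\equiv1\pmod L$, the element $\pi=\prod_j(1+t^{n+Lj})^{e_j}$ lies in $\Pi$, and
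$$(\pi-1)/t^n\equiv f\pmod{t^n}.$$
These powers $t^n$ form an unbounded set by Krull's intersection theorem. By transfer, (a) and (b), we may take $D_0=\F_p[t^L]$.

\emph{Conclusion.} Let $y_1,\dots,y_d\in D$ be a transcendence basis over $D_0$, and put $D_j=D_0[y_1,\dots,y_j]$. The set $\{y_j-r\mid r\in D_0\}$ is unbounded by Lemma \ref{le:unb}, and $D_j\subseteq D_{j-1}+(y_j-r)D$. By (b) and induction, $D_d^*\subseteq S$. Choose $b_1,\dots,b_l\in D$ spanning the fraction field of $D$ over that of $D_d$. Every element of $D^*$ is sent into $\sum D_d^*b_i\subseteq S$ by some non-zero element of $D_d^*$. So $S=D^*$ by (a).
\end{proof}

\begin{cor}\label{cor:P}
Let $V$ be the quotient of $M$ by a definable submodule, and suppose that all associated primes of $V$ are active. Let $P$ be the center of $\End_R(V)$. Then every $\alpha\in\Aut(G^*/G)$, acting on $V^*$, normalizes $P^*$.
\end{cor}

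\begin{proof}
By Proposition \ref{prop:lin}, the additive endomorphisms of $V^*$ commuting with $G^*$ are $R^*$-linear. They form the ring $\End_R(V)^*$, because $V$ is finitely presented. So $\alpha$ normalizes this ring and its center.
\end{proof}

The ring $P$ is finite as an $R$-module, so the following lemma applies to it.

\begin{lemma}\label{le:P}
Let $V$ be a definable abelian normal section of $G$. Let $P\subseteq\End(V)$ be a finitely generated commutative ring containing the action of $G$, such that $P^*$ is always normalized by $\Aut(G^*/G)$.
\begin{enumerate}
\item[1)] All $P$-submodules of $V$ are definable.
\item[2)] Let $\alpha\in\Aut(G^*/G)$, and let $\fq$ be a prime of $P$ of infinite index. There is $\sigma\in\Aut(\Z^*)$ such that $\alpha$ acts as $\sigma$ on $(P/\fq)^*$, and on $Y^*$ for every $P$-subquotient $Y$ of $V$ killed by $\fq$.
\item[3)] $V$ has a finite series of definable $G$-submodules with coded factors.
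\end{enumerate}
\end{lemma}

\begin{proof}
An element of $P^*$ is determined by its values on generators of $V$, so $\alpha$ fixes $P$ pointwise. A submodule $\sum Pv_i$ has extension $\sum P^*v_i$, which is $\alpha$-invariant. This proves 1). Similarly, $\alpha$ preserves $\fq^*$. It acts on $(P/\fq)^*$ as some $\sigma$, by Theorem \ref{th:known} and Lemma \ref{le:coded}. If $y_1,\dots,y_l$ generate $Y$, then $\alpha$ and $\sigma$ both send $\sum a_iy_i$ to $\sum\sigma(a_i)y_i$. This proves 2). For 3), take a filtration with factors of the form $P/\fq$.
\end{proof}

\section{Bi-interpretability of $G$ and $\Z$}\label{se:4}

Let $G$ satisfy condition 3) of Theorem \ref{main}. We fix $\Z^*$ and $\alpha\in\Aut(G^*/G)$, and show that $\alpha$ is induced by an automorphism of $\Z^*$.

The FC-center $T$ is finite, so $G_1\cap T=1$. The group $G/T$ also satisfies 3), as one sees by intersecting with $G_1$. Moreover, $G$ embeds in $G/T\times G/G_1$, and $\alpha$ is trivial on the finite second factor. We may therefore replace $G$ by $G/T$ and assume that $T=1$.

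Now $M\neq0$, and all its associated primes are active. Let $P$ be the center of $\End_R(M)$, and let $U\leq P^\times$ be the image of $G$. Let $\fq_1,\dots,\fq_s$ be the associated primes of $M$ over $P$. Choose a primary decomposition $0=\bigcap K_i$, where $\fq_i$ is the only associated prime of $M/K_i$. The image of $U$ in each $P/\fq_i$ is infinite. By Corollary \ref{cor:P} and Lemma \ref{le:P}, $\alpha$ acts on $(P/\fq_i)^*$ as some $\sigma_i\in\Aut(\Z^*)$.

\subsection{Comparing the copies of arithmetic}

\begin{lemma}\label{le:conn}
We have $\sigma_1=\dots=\sigma_s$.
\end{lemma}

\begin{proof}
Suppose not. Let $K$ be the intersection of the $K_i$ with $\sigma_i=\sigma_1$, and $K'$ the intersection of the others. The normal subgroups $C=C(K)$ and $C'=C(K')$ intersect in the center of $G$, which is trivial. Hence they commute.

The module $M/K$ is killed by a product of primes $\fq_i$ with $\sigma_i=\sigma_1$. By Lemma \ref{le:P}, it has a definable series on whose factors $\alpha$ acts as $\sigma_1$. By (\ref{eq:comm}), so does $G/C$. Similarly, $G/C'$ has a definable series on each factor of which $\alpha$ acts as some $\sigma_i\neq\sigma_1$.

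Take a common refinement of the two induced series of $G/CC'$. On each of its factors two different automorphisms of $\Z^*$ agree, so the factor is finite. Thus $CC'$ has finite index. But $C$ and $C'$ both have infinite index, since each acts trivially on some $M/K_i$. Therefore both are infinite, and $G$ is presentable by a product. This is a contradiction.
\end{proof}

Replacing $\alpha$ by $\sigma_1^{-1}\alpha$, we assume from now on that $\alpha$ is trivial on every $(P/\fq_i)^*$. We must show that $\alpha=1$. Call $\fq_i$ \emph{algebraic} if $P/\fq_i$ embeds in a number field.

\begin{lemma}\label{le:nonalg}
If $\fq_i$ is not algebraic, then $\alpha$ is trivial on $(M/K_i)^*$.
\end{lemma}

\begin{proof}
Let $\bar P$ be the image of $P$ in $\End(M/K_i)$. Its only associated prime is its nilradical, the image of $\fq_i$. Let $\Lambda$ be the finitely generated group of unipotent elements in the image of $U$.

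Choose $g\in U$ of infinite order modulo $\fq_i$. If $P/\fq_i$ has characteristic $0$, choose $g$ transcendental modulo $\fq_i$; this is possible since $P$ is finite over $R$. Then $\delta(n)=\alpha(g^n)g^{-n}$ defines a homomorphism $\Z^*\to\Lambda^*$, trivial on $\Z$. It suffices to show that $\delta$ is trivial. For then $\alpha$ is $R^*$-linear on $(M/K_i)^*$ by Proposition \ref{prop:lin}, and it fixes generators.

In positive characteristic $\Lambda$ is finite, and we are done because $\Z^*=\Z+|\Lambda|\Z^*$.

In characteristic $0$, the logarithm embeds $\Lambda$ in a finite-dimensional subspace of $\bar P_\Q$. The ideals $I_a=(g^a-1)\bar P_\Q$ decrease along divisibility of $a\geq1$. Their intersection is zero, by Lemma \ref{le:unb} with $\Bbbk=\Q$ and by (F). So $\Lambda\cap(1+I_a)=1$ for some standard $a$. Now $\alpha$ preserves the ideal $(g^a-1)\bar P^*$, which contains every $g^{an}-1$. Hence $\delta(n)^a=\delta(an)=1$. Since $\Lambda$ is torsion-free, $\delta(n)=1$.
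\end{proof}

\subsection{The algebraic primes}

Choose $g_0\in G$ of infinite order modulo every $\fq_i$, so that $1-g_0$ is injective on $M$. The map $x\mapsto([x,g_0],\bar x)$, where $\bar x\in U$ is the image of $x$, is a homomorphism $G\to M\rtimes U$. It sends $m\in M$ to $((1-g_0)m,1)$. Its kernel meets $M$ trivially, so it is central, and hence trivial. We identify $G$ with its image. Then $\alpha(m,u)=(\alpha m,\alpha u)$.

Let $W_0\leq M$ be the intersection of the $K_i$ with $\fq_i$ not algebraic. It embeds in the direct sum of the remaining $M/K_i$, so it is torsion-free of finite rank. Put
$$J=\{a\in P\mid a\text{ is nilpotent and }aM\subseteq W_0\},\qquad S=P/\Ann(J).$$
The nilpotent ideal $J$ and the ring $S$ are also torsion-free of finite rank. Consider the normal subgroup
$$N=\{(m,u)\in G\mid m\in W_0,\ u\in1+J\}.$$
Let $\fu\subseteq J_\Q$ be the $\Q$-span of the elements $\log u$ with $(m,u)\in N$. Let $\ft\subseteq S_\Q$ be the Lie algebra of the Zariski closure of the image of $U$ in $S_\Q^\times$.

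\begin{lemma}\label{le:eta}
If $\alpha\neq1$, then there is $0\neq\eta\in J$ with $\eta^2=0$ and $\ft\eta\subseteq\fu$.
\end{lemma}

\begin{proof}
The automorphism $\alpha$ is trivial on $P^*$ modulo the nilradical. By Lemma \ref{le:nonalg}, it is trivial on $(M/W_0)^*$. So $\alpha-1$ maps $P^*$ into $J^*$, and $(J^j)^*$ into $(J^{j+1})^*$. Also $\alpha$ is non-trivial on $P^*$, since otherwise it would be trivial on $M^*$, $U^*$ and $G^*$. Thus $\log\alpha$ is a finite sum, and a positive integer multiple of it is a non-zero derivation $\partial\colon P^*\to J^*$ vanishing on $P$. Put $\ell(u)=u^{-1}\partial u$.

For $x\in G^*$ and $j\in\N$ we have $\alpha^j(x)x^{-1}\in N^*$. Hence $\log(\alpha^j(u)u^{-1})\in\fu^*$ for $u\in U^*$. This expression is a polynomial in $j$ with linear coefficient $u^{-1}(\log\alpha)(u)$. Therefore
\begin{equation}\label{eq:ell}
\ell(U^*)\subseteq\fu^*.
\end{equation}

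The derivation $\partial$ kills $\Ann(J)^*$, as this ideal has finitely many standard generators. So we regard $\partial$ as defined on $S^*$. Since $S$ has finite rank and $J$ is torsion-free, $\partial m\neq0$ for some $m\in\N^*$.

Choose an odd prime $p$ such that $S\otimes\Z_{(p)}$ is a finitely generated $\Z_{(p)}$-module. The elements of $U$ congruent to $1$ modulo $pS$ form a subgroup of finite index. Let $g$ range over a finite generating set of this subgroup. For $h\in\N^*$, write
$$x=g^{p^{4h}}=1+y,\qquad y\in p^{4h}S^*.$$
Since $p^{4h}=(p^h)^4$, the Leibniz rule gives $\partial y\in p^{3h}J^*$. By transfer, $x^m=1+my+y^2z$ for some $z\in S^*$. Thus
$$\partial(x^m)\equiv y\,\partial m+m\,\partial y\pmod{p^{7h}J^*}.$$
Both $x^{-1}$ and $x^{-m}$ are congruent to $1$ modulo $p^{4h}S^*$, so
$$\ell(x^m)-m\ell(x)\equiv y\,\partial m\pmod{p^{7h}J^*}.$$
The left side lies in $\fu^*$ by (\ref{eq:ell}). Now transfer the existence of the element $\partial m$. We obtain $0\neq\eta\in J$ such that, for all $h\in\N$ and all our generators $g$,
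$$p^{-4h}\bigl(g^{p^{4h}}-1\bigr)\eta\in\fu+p^{3h}J.$$
Letting $h\to\infty$ in $J\otimes\Q_p$ gives $(\log_pg)\eta\in\fu\otimes\Q_p$. Apply Theorem \ref{th:ast} to the algebraic group $S_\Q^\times$ and the subspace $\{a\in S_\Q\mid a\eta\in\fu\}$. Summing over the generators $g$, we get $\ft\eta\subseteq\fu$.

The image of $\fu$ in $S_\Q$ lies in $\ft$, because it is spanned by logarithms of unipotent elements of $U$. So $\fu\eta\subseteq\ft\eta\subseteq\fu$, and $\ft\eta^j\subseteq\fu$ for all $j\geq1$. Replace $\eta$ by its last non-zero power.
\end{proof}

\begin{lemma}\label{le:tangent}
If $\eta$ is as in Lemma \ref{le:eta}, then $G$ has a tangent subgroup.
\end{lemma}

\begin{proof}
Let $W=(\eta M)_\Q\neq0$, and define $\rho\colon G\to W\rtimes{\rm GL}(W)$ by $\rho(m,u)=(\eta m,u|_W)$. The translations in $\rho(G)$ span $W$, since $1-g_0$ is bijective on $W$. So the Zariski closure of $\rho(G)$ has Lie algebra $\fg=W\oplus\ft_W$, where $\ft_W$ is the image of $\ft$ in $\End(W)$. The element $(m,u)$ acts on it by
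$$(w,\tau)\longmapsto(uw-\tau\eta m,\ \tau).$$

The group $N$ embeds in $\tilde N=(W_0)_\Q\rtimes(1+J_\Q)$, on which $(m,u)$ acts by conjugation as $(w,1+a)\mapsto(uw-am,1+a)$. Since $\eta^2=0$, the map
$$\fg\longrightarrow\tilde N,\qquad(w,\tau)\longmapsto(w,1+\tau\eta)$$
is an injective homomorphism. By the formulas above it is $G$-equivariant. Let $B$ be the intersection of its image with $N$. This is a torsion-free abelian normal subgroup of $G$, and $\rho(B)=1$.

It remains to see that $B$ spans the image. It contains the translations by $(1-g_0)\eta M$, which span $W$. Let $\tau\in\ft_W$. As $\tau\eta\in\fu$, there is an element $(w,1+j\tau\eta)\in N$ with $j\geq1$ and $w\in W_0$. An injective endomorphism of a torsion-free abelian group of finite rank has finite cokernel, so $W_0/(1-g_0)W_0$ is finite. Our element permutes this finite set, so some power of it has translation part in $(1-g_0)W_0$. These translations belong to $N$. Hence $(0,1+j'\tau\eta)\in B$ for some $j'\geq1$, and $B_\Q\cong\fg$.
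\end{proof}

By Lemmas \ref{le:eta} and \ref{le:tangent}, $\alpha=1$. Thus $G$ is coded, which proves the implication 3) $\Rightarrow$ 1) of Theorem \ref{main}.

\section{Obstructions to bi-interpretability}\label{se:5}

\subsection{Cyclic direct factors}

\begin{prop}\label{prop:cyclic}
Let $G$ be finitely generated and virtually metabelian. If a subgroup of finite index has an infinite cyclic direct factor, then $G$ is neither prime nor QFA.
\end{prop}

\begin{proof}
By Lemma \ref{le:center} and Maschke's theorem, there are a non-trivial subgroup $L\leq Z$, normal in $G$, and a crossed homomorphism $c\colon G\to L$ whose restriction to $L$ is multiplication by some $e\geq1$. Let $\Z^*$ be a non-principal ultrapower over $\N$. The group $G^*$ acts on $L^*=L\otimes\Z^*$ through the action of the finite group $G/G_1$ on $L$. So every additive map $\psi\colon\Z^*\to\fd$ gives a crossed homomorphism $c_\psi=(1\otimes\psi)c\colon G^*\to L\otimes\fd$.

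Take $0<d\in\fd$. As $\fd$ is divisible, we can choose $\psi$ with $\psi(1)=d$ and $\psi(\fd)=0$. Then $x\mapsto c_\psi(x)x$ is an automorphism of $G^*$. On $G$ it agrees with $f_d(x)=c(x)^dx$. By transfer, any formula true of a generating tuple $\bar g$ is true of $f_d(\bar g)$ for some standard $d>0$. The endomorphism $f_d$ is not surjective, since it is the identity modulo $L$ and multiplies $L$ by $1+de$. So the orbit of $\bar g$ is not definable without parameters, and $G$ is not prime.

Next take $\psi$ with $\psi(d)=d/e$ for all $d\in\fd$. Then $G^*=(L\otimes\fd)\rtimes K$, where $K=c_\psi^{-1}(0)$. For a nonstandard prime $l$, the $\Q$-vector spaces $\fd$ and $(\Z^*/l\Z^*)\oplus\fd$ both have dimension $2^{\aleph_0}$. Hence $(L^*/lL^*)\rtimes G^*\cong G^*$. By transfer, any sentence true in $G$ is true in $(L/lL)\rtimes G$ for some standard prime $l$. This group is not isomorphic to $G$, since $G$ is Hopfian.
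\end{proof}

\subsection{Logarithmic derivations}

\begin{lemma}\label{le:val}
Let $\cV\supseteq\Q$ be a valuation ring of an algebraically closed field $\Omega$. Let $F$ be a subfield, and $\partial\colon F\to\Omega$ a derivation with $\partial y\in y\cV$ for all $y\in F$. Then the unique extension of $\partial$ to the algebraic closure $\bar F$ has the same property.
\end{lemma}

\begin{proof}
Let $F'$ be the inertia field of $\bar F/F$. Its valuation ring is the strict henselization of $\cV\cap F$, a direct limit of \'etale extensions. So $\partial$ maps it into $\cV$. Every non-zero element of $F'$ is a unit of this ring times an element of $F$, so the property holds on $F'$.

The residue characteristic is $0$. Hence each finite extension of $F'$ has a basis consisting of radicals of elements of $F'$, with values in distinct cosets of the value group of $F'$. The property holds for radicals because $\Q\subseteq\cV$. It passes to their $F'$-linear combinations, since the value of such a sum is the least value of its terms.
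\end{proof}

Put $\cR=\Z^*\otimes\Q$. This is a B\'ezout domain with fraction field $\Q^*$, and $\fd$ is an ideal of it. Let $\Omega$ be the algebraic closure of $\Q^*$. An element of $\Q^*$ belongs to $\cR$ if and only if it belongs to every valuation ring $\cV\supseteq\cR$ of $\Omega$.

\begin{prop}\label{prop:der}
Let $Y\subseteq\Q$ be an infinite arithmetical set. There are an elementary extension $\Z^*$ and a derivation $\partial$ of $\Q^*$, not vanishing on $Y^*$, with $\partial y\in y\fd$ for all $y\in\Q^*$.
\end{prop}

\begin{proof}
We first work in an $\aleph_1$-saturated $\Z^*$. Call a derivation $\partial\colon F\to\Q^*$ of a countable subfield \emph{good} if $\partial y\in y\fd$ for all $y\in F$. A nonstandard $t\in Y^*$ is transcendental over $\Q$. By saturation, some non-zero multiple of $d/dt$ is good on $\Q(t)$.

We claim that a good derivation $\partial$ of $F$ has a good extension to $F(x)$ for any $x\in\Q^*$. By saturation, there is $0\neq e\in\fd$ such that $\partial_0=\partial/e$ satisfies $\partial_0y\in y\cR$ on $F$. If $x$ is algebraic over $F$, Lemma \ref{le:val} gives the same on $F(x)$, and the claim follows.

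Let $x$ be transcendental over $F$, so that we are free to choose $b=\partial_0x$. Consider non-constant polynomials $f_1,\dots,f_r\in F[X]$. The condition $\partial_0(f_i(x))\in f_i(x)\cR$ has the form
\begin{equation}\label{eq:crt}
b\in b_i+a_i\cR,\qquad\text{where }b_i\in\Q^*\text{ and }a_i=f_i(x)/f_i'(x).
\end{equation}
Fix $\cV\supseteq\cR$, and let $\xi$ be a root of $f_1\cdots f_r$ closest to $x$ for this valuation. For every root $\zeta$, Lemma \ref{le:val} gives
$$\partial_0\xi-\partial_0\zeta\in(\xi-\zeta)\cV\subseteq(x-\zeta)\cV.$$
Factoring the $f_i$, we see that $b=\partial_0\xi$ solves (\ref{eq:crt}) with $\cV$ in place of $\cR$. Hence $b_i-b_j\in a_i\cV+a_j\cV$ for every $\cV$. As $a_i\cR+a_j\cR$ is principal, it contains $b_i-b_j$. Pairwise compatible congruences over a B\'ezout domain have a common solution, so (\ref{eq:crt}) has a solution $b\in\Q^*$.

Taking $\partial x=eb$ gives $\partial(f_i(x))\in f_i(x)\fd$ for $i=1,\dots,r$. Membership in $\fd$ is a countable conjunction of formulas. So saturation gives a value of $\partial x$ that works for all polynomials, proving the claim.

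Now alternately extend the derivation and enlarge its domain to the field of rationals of a countable elementary submodel containing all values obtained so far. The union of the resulting chain is the required model.
\end{proof}

\begin{prop}\label{prop:tan}
A finitely generated metabelian group with a tangent subgroup is not bi-interpretable with $\Z$.
\end{prop}

\begin{proof}
Let $B$ and $\rho$ be as in the definition. Let $\fg$ be the Lie algebra, and $\iota\colon\fg\to B_\Q$ the isomorphism. Since $\fg\neq0$, the group $\rho(G)$ is infinite. Apply Proposition \ref{prop:der} to the set of its matrix entries. The logarithmic derivative $\ell(a)=(\partial a)a^{-1}$ maps $\rho(G)^*$ to $\fg\otimes\Q^*$. It is not identically zero, and it satisfies $\ell(ab)=\ell(a)+a\ell(b)a^{-1}$.

For $a\in\rho(G)$, the Jordan decomposition over a number field gives $a^n=\sum_i\lambda_i^ne_i\exp(n\nu)$. Here the $e_i$ are the spectral projections and $\nu$ is nilpotent. For $n\in\Z^*$ we obtain
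$$\ell(a^n)=\sum_i\frac{\partial(\lambda_i^n)}{\lambda_i^n}\,e_i+(\partial n)\nu.$$
By Lemma \ref{le:val}, the entries of this matrix lie in every $\cV\supseteq\cR$, and so in $\cR$. After multiplying $\partial$ by a non-zero element of $\fd$, they lie in $\fd$. Then $\iota\ell(a^n)\in B\otimes\fd\subseteq B^*$.

The finitely generated solvable group $\rho(G)\leq{\rm GL}_d(\Q)$ is minimax. By a theorem of Kropholler \cite{Kr}, it is therefore a product of finitely many cyclic subgroups. By transfer and the identity for $\ell(ab)$, the crossed homomorphism $c=\iota\ell\rho$ takes all its values in $B^*$. It vanishes on $G$ and is constant on cosets of $B^*$. Hence $x\mapsto c(x)x$ is a non-trivial element of $\Aut(G^*/G)$. It is trivial on $(G/B)^*$, and $G/B$ is infinite. So it is not induced by an automorphism of $\Z^*$.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and its corollaries}

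\begin{proof}[Proof of Theorem \ref{main}]
It remains to prove 1) $\Rightarrow$ 3). Let $G$ be bi-interpretable with $\Z$. It has no tangent subgroup, by Proposition \ref{prop:tan}. By Theorem \ref{th:known} and Proposition \ref{prop:cyclic}, $Z=Z_1$ and $G$ is not virtually abelian. In particular, $G/M$ is infinite.

We first show that $T$ is finite. Otherwise $Z\cap M$ contains a non-trivial normal subgroup $B$ of $G$ such that $W=B_\Q$ is an irreducible module. There is a crossed homomorphism $c\colon G\to W$ that is non-zero on $G_1$. Indeed, if the action on $W$ is trivial, take any non-zero homomorphism. Otherwise let $g_0$ act non-trivially on $W$. As $W$ is a simple submodule of $M_\Q$, Nakayama's lemma gives a non-zero $R$-linear map $\eta\colon M\to W$. Put $c(x)=\eta([x,g_0])$.

Now $\rho(x)=(c(x),x|_W)$ is an affine representation of $G$. By irreducibility, the identity component of its Zariski closure is $W$. The restriction of $c$ to $G_1$ is a homomorphism, so it kills $B\leq Z_1$. Thus $B$ is a tangent subgroup, a contradiction. Hence $T$ is finite and $G_1\cap T=1$.

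Suppose now that $H_1$ and $H_2$ are commuting infinite subgroups with $H_1H_2$ of finite index. The subgroup $L=C_M(H_2)$ is normal in $G$, because $G$ acts on $M$ through an abelian group. Let $N_1/L$ be the FC-center of $G/L$. As $H_1'\leq L$, we have $H_1\leq N_1$. The group $L\cap H_2$ is central in $H_1H_2$, hence finite, and it follows that $N_1\cap H_2\leq T$. So $H_1$ has finite index in the normal subgroup $N_1$. Define $N_2$ symmetrically. Since $H_1\cap H_2\leq T$, the group $N_1\cap N_2$ is finite. Intersecting with $G_1$, we may assume that it is trivial.

Then $G$ is the fiber product of the infinite groups $G/N_1$ and $G/N_2$ over the finite group $G/N_1N_2$. Choose $\Z^*$ with a non-trivial automorphism $\sigma$. The pair $(\sigma,1)$ defines an element of $\Aut(G^*/G)$ that is not induced by any automorphism of $\Z^*$. This contradicts Lemma \ref{le:coded}.
\end{proof}

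\begin{proof}[Proof of Corollary \ref{cor:wr}]
If $A_0=1$ or $A$ is finite, the wreath product is virtually abelian, so it is not bi-interpretable with $\Z$. Otherwise its FC-center is trivial. Two commuting infinite subgroups with product of finite index would then both be non-abelian, so both would meet the base group. This is impossible, since the centralizer of a non-trivial element of the base has finite image in $A$.

Every non-trivial normal subgroup meets the base. It then contains either torsion or infinitely many non-trivial elements of the base with disjoint supports. So it cannot be torsion-free abelian of finite rank, and there is no tangent subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fit}]
A tangent subgroup $B$ lies in the Fitting subgroup, so it commutes with $G'$. Then $[\fg,\fg]$ is central in $\fg\cong B_\Q$, and the center of $\fg$ is non-zero. This center is fixed by a subgroup of finite index in $G$. Thus $T$ is infinite, and $G$ is presentable by a product.
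\end{proof}

In Example \ref{ex}, the FC-center is trivial, so the group is QFA by Theorem \ref{genus}. The centralizer of each non-zero element of $\Z[\frac12][\varepsilon]$ lies in the subgroup $\Z[\frac12][\varepsilon]\rtimes\langle1+\varepsilon\rangle$, which has infinite index. As for wreath products, this shows that the group is not presentable by a product. Finally, $\varepsilon\Z[\frac12]\times\langle1+\varepsilon\rangle$ is a tangent subgroup, with $\rho$ the affine representation obtained by setting $\varepsilon=0$.

\section{The first-order genus}\label{se:6}

Let $G$ be infinite, finitely generated and virtually metabelian, with $G_1=G^n$, $Z$ and $Z_1$ as in Section \ref{se:2.2}. In this section $M=G_1'$ and $X=ZM/M$. We apply the earlier results to the metabelian group $G_1$.

\begin{lemma}\label{le:series}
The group $G_1$ has a finite series of definable normal subgroups, passing through $ZM$ and $M$, in which all factors other than $X$ are coded.
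\end{lemma}

\begin{proof}
It suffices to find such a series $(M_j)$ for $M$. Indeed, by (\ref{eq:comm}) the subgroups $C(M_j)M$ then form a series from $G_1$ to $ZM$ with coded factors.

Let $I$ be the augmentation ideal, and let $M_I$ consist of the elements of $M$ killed by a power of $I$. A fixed power kills $M_I$, so it is definable. The FC-center of $G_1$ is central and torsion-free, so every associated prime of $M$ other than $I$ is active. Corollary \ref{cor:P} and Lemma \ref{le:P} therefore give a suitable series for $M/M_I$.

Write $\gamma_i=\gamma_i(G_1)$. By the Artin--Rees lemma, $M_I$ meets $I^jM=\gamma_{j+2}$ trivially for large $j$. So it remains to treat the quotient $W$ of $\gamma_i/\gamma_{i+1}$ by its finite torsion subgroup, for $i\geq2$.

We use the ring of scalars of a bilinear map \cite{Mya}. Commutation gives a bilinear map $\gamma_1/\gamma_2\times\gamma_{i-1}/\gamma_i\to W$ whose values generate $W$. Factoring out its left and right radicals gives a definable non-degenerate map $\beta\colon Y_1\times Y_2\to W$. Let $P$ consist of those $c\in\End(W)$ for which there are additive endomorphisms $a$ and $b$ with
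$$\beta(ax,y)=\beta(x,by)=c\beta(x,y)\quad\text{for all }x,y.$$
This is a ring, finitely generated as a group. It is commutative, since $cc'\beta(x,y)=\beta(a'x,by)=c'c\beta(x,y)$.

Suppose that additive maps $a,b,c$ satisfy the same identities on $Y_1^*,Y_2^*,W^*$. For $m\in\Z^*$ we have $\beta(a(mx),y)=\beta(mx,by)=\beta(m\,ax,y)$. So $a$ is $\Z^*$-linear, and likewise $b$. So is $c$, as every element of $W^*$ is a finite sum of values of $\beta$. Thus the ring defined in the same way for the extension of $\beta$ is $P^*$. It is therefore normalized by $\Aut(G_1^*/G_1)$, and Lemma \ref{le:P} applies.
\end{proof}

For a group $H$, put $H_1=H^n$, $M_H=H_1'$, $Z_H=Z(H_1)$ and $X_H=Z_HM_H/M_H$.

\begin{prop}\label{prop:formula}
Let $\bar g$ generate $G$, and let $k\geq1$. There is a formula $\theta$ true of $\bar g$ with the following property. If $H$ is finitely generated and $H\models\theta(\bar h)$, then $\bar g\mapsto\bar h$ extends to a homomorphism $f\colon G\to H$ with $f(Z)\leq Z_H$, and $f$ induces isomorphisms
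$$M\to M_H,\qquad G/ZM\to H/Z_HM_H,\qquad X/kX\to X_H/kX_H.$$
If $X$ is finite, $\theta$ can be chosen so that $f$ is an isomorphism.
\end{prop}

\begin{proof}
Let $F$ be the free group on $\bar g$, and $F_1$ the preimage of $G_1$. By the maximal condition, $G$ is obtained from $F/F_1''$ by adding finitely many relations. Let $\theta$ assert these relations, together with the bounds on verbal width that define $G_1$ and $M$. Let it also say that $H_1$ is metabelian and contains the values of a finite generating set of $F_1$. This gives $f$.

On any finite definable factor, such as $G/G_1$ or $X/kX$, we force $f$ to be bijective by listing representatives. In particular, $H_1$ is then finitely generated. Evaluate in $H$ the formulas defining the series of Lemma \ref{le:series}, with parameters $\bar h$. We require that they define a normal series of $H_1$ with abelian factors, and that $f$ maps each term into the corresponding one. The latter condition is first-order, because each term has finitely many normal generators.

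It remains to force bijectivity on an infinite coded factor $Y$. Put $C=C_{G_1}(Y)$ and $\Gamma=Y\rtimes(G_1/C)$. The abelian group $G_1/C$ is determined by its action on finitely many module generators of $Y$. So $\Gamma$ injects definably in a Cartesian power of $Y$, and is coded. Expand $\Gamma$ by the graphs of ring operations transported from $\Z$ along a computable bijection. The resulting finitely generated structure is interpretable in $G$ and bi-interpretable with $\Z$. Hence it has a QFA formula for a tuple of group generators, which we represent by words in $\bar g$.

Require that the same interpretation defines a structure $\Gamma_H$ in $H$, and that $f$ maps $C$ into the corresponding centralizer. Then $f$ induces a group homomorphism $\Gamma\to\Gamma_H$. The group $\Gamma_H$ is finitely generated, by the maximal condition in $H_1$. Finally, require that the images of the generators satisfy the QFA formula. This makes $\Gamma\to\Gamma_H$ an isomorphism, so $f$ is bijective on $Y$.

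If $X$ is finite, we force bijectivity on $X$ as well. Then $f$ is bijective on every factor of the series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Suppose that no subgroup of finite index has an infinite cyclic direct factor. Then $Z=Z_1$ by Lemma \ref{le:center}, so $X$ is finite. By Proposition \ref{prop:formula}, the sentence $\exists\bar x\,\theta(\bar x)$ shows that $G$ is QFA. Moreover, $\theta$ defines the orbit of $\bar g$. Thus all types realized in $G$ are isolated, and $G$ is prime. Together with Proposition \ref{prop:cyclic}, this proves 2).

For 1), let $H\equiv G$ be finitely generated. Apply Proposition \ref{prop:formula} with $k\geq2$ a multiple of the order of the torsion subgroup of $X$. The finitely generated abelian groups $X$ and $X_H$ are elementarily equivalent, hence isomorphic. As $f$ is bijective modulo $k$, the map $X\to X_H$ has finite cokernel and is injective on torsion. Therefore it is injective, and bijective on torsion.

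It follows that $f$ is injective and $H=f(G)Z_H$. Also $f^{-1}(Z_H)=Z$, so $f$ identifies $\bar G=G/Z$ with $H/Z_H$. The group $Z_H$ is torsion-free because $H\equiv G$, and $Z_H/f(Z)\cong X_H/f(X)$ is finite. Since $Z_1/(Z\cap M)$ is the torsion subgroup of $X$, the quotient $Z_H/f(Z_1)$ is torsion-free. We thus have an exact sequence of $\Z[G/G_1]$-lattices
$$0\longrightarrow Z_1\stackrel{f}{\longrightarrow}Z_H\longrightarrow Z_H/f(Z_1)\longrightarrow0,$$
whose last term has the rank of $Z/Z_1$. By the Jordan--Zassenhaus theorem and the finiteness of ${\rm Ext}^1$ between lattices over a finite group, there are finitely many possibilities for the pair $(Z_H,f|_{Z_1})$ up to isomorphism.

Fix one of them. Let $\xi\in H^2(\bar G,Z)$ be the class of the extension $G$. Then $H$ is the extension of $\bar G$ by $Z_H$ with class $f_*\xi$. By Lemma \ref{le:center} and the five-term exact sequence, $e\xi$ vanishes in $H^2(\bar G,Z/Z_1)$. So it is the image of some $\xi_1\in H^2(\bar G,Z_1)$, which depends only on $G$. Hence
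$$e\,f_*\xi=(f|_{Z_1})_*\xi_1.$$
This determines $f_*\xi$ up to an element of $H^2(\bar G,Z_H)$ killed by $e$. Such elements form a quotient of $H^1(\bar G,Z_H/eZ_H)$, which is finite because $\bar G$ is finitely generated. So there are finitely many possibilities for $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKNS} M. Aschenbrenner, A. Kh\'elif, E. Naziazeno, T. Scanlon, The logical complexity of finitely generated commutative rings, Int. Math. Res. Not. 2020, no. 1, 112--166; arXiv:1610.04768.

\bibitem{DM} E. Daniyarova, A. Myasnikov, Groups elementarily equivalent to metabelian Baumslag--Solitar groups and regular bi-interpretability, Ann. Pure Appl. Logic 177 (2026), 103695.

\bibitem{FP} C. Fuchs, D. H. Pham, The $p$-adic analytic subgroup theorem revisited, $p$-Adic Numbers Ultrametric Anal. Appl. 7 (2015), 143--156; arXiv:1502.00768.

\bibitem{Hodges} W. Hodges, Model Theory, Cambridge University Press, 1993.

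\bibitem{KM} O. Kharlampovich, A. Miasnikov, Groups elementarily equivalent to a finitely generated free metabelian group, Groups Geom. Dyn. 19 (2025), 681--710.

\bibitem{KMO} O. Kharlampovich, A. Miasnikov, D. Osin, On the first-order genus of wreath products and their central extensions, arXiv:2603.15864.

\bibitem{Khelif} A. Khelif, Bi-interpr\'etabilit\'e et structures QFA: \'etude de groupes r\'esolubles et des anneaux commutatifs, C. R. Math. Acad. Sci. Paris 345 (2007), 59--61.

\bibitem{KL} D. Kotschick, C. L\"oh, Fundamental classes not representable by products, J. London Math. Soc. 79 (2009), 545--561.

\bibitem{Kr} P. H. Kropholler, On finitely generated soluble groups with no large wreath product sections, Proc. London Math. Soc. 49 (1984), 155--169.

\bibitem{Las} C. Lasserre, Polycyclic-by-finite groups and first-order sentences, J. Algebra 396 (2013), 18--38.

\bibitem{LO} C. Lasserre, F. Oger, Direct products and elementary equivalence of polycyclic-by-finite groups, arXiv:1309.2490.

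\bibitem{LR} J. C. Lennox, D. J. S. Robinson, The Theory of Infinite Soluble Groups, Oxford University Press, 2004.

\bibitem{Mya} A. Myasnikov, Definable invariants of bilinear mappings, Siberian Math. J. 31 (1990), 89--99.

\bibitem{Nies03} A. Nies, Separating classes of groups by first-order sentences, Internat. J. Algebra Comput. 13 (2003), 287--302.

\bibitem{Nies07} A. Nies, Describing groups, Bull. Symbolic Logic 13 (2007), 305--339.

\bibitem{Oger} F. Oger, Quasi-finitely axiomatizable groups and groups which are prime models, J. Group Theory 9 (2006), 107--116.

\bibitem{OS} F. Oger, G. Sabbagh, Quasi-finitely axiomatizable nilpotent groups, J. Group Theory 9 (2006), 95--106.

\bibitem{Pickel} P. Pickel, Metabelian groups with the same finite quotients, Bull. Austral. Math. Soc. 11 (1974), 115--120.

\bibitem{Segal} D. Segal, Words: Notes on Verbal Width in Groups, LMS Lecture Note Series 361, Cambridge University Press, 2009.

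\bibitem{Zilber} B. Zil'ber, An example of two elementarily equivalent, but non-isomorphic finitely generated metabelian groups, Algebra i Logika 10 (1971), 309--315.

\end{thebibliography}
\end{document}
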